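# Beating Randomized Response Optimally, at Any Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hardt and Roth showed that an incoherent matrix has a differentially private low rank approximation that is more accurate than randomized response. Their bound loses a constant factor, doubles the target rank, and grows with the rank of the input. They asked whether the dependence on the input rank is necessary, and how the optimal error depends on coherence.

We answer both questions. A polynomial time algorithm outputs a rank $k$ approximation of an $m\times n$ matrix whose Frobenius error exceeds the optimum by $O_{\epsilon,\delta}(\sqrt{km}+k\sqrt{\mu_kn/m})$, where $\mu_k$ is the coherence of the top $k$ left singular vectors alone. There is no multiplicative loss, no logarithm of the dimension, and no dependence on the input rank or on a spectral gap. We prove a matching lower bound. When only single entries must be protected, we also give a gap-free bound that is nearly independent of the dimension for square matrices.

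## 1 Introduction

A table of ratings, with a row for each item and a column for each user, is a wide matrix $A\in\mathbb R^{m\times n}$ with sensitive entries. An analyst would like to see its best rank $k$ approximation $A_k$. Randomized response protects the table by adding noise to every entry, and raises the Frobenius error of the approximation by about $\sqrt{kn}$.

Hardt and Roth [HR12] did better on incoherent matrices. Their algorithm is private with respect to changing one row by a vector of norm at most one. It outputs a matrix $B$ of rank $2k$ such that, with probability $9/10$,

$$\|A-B\|_F\le O(\|A-A_k\|_F)+O_{\epsilon,\delta}\big(\sqrt{km}+\eta\big),\qquad \eta=k\sqrt{\frac{r\mu_0n}{m}}\quad\text{or}\quad\eta=k\sqrt L\,n^{1/4}.\tag{1}$$

Here $r$ is the rank of $A$, $\mu_0$ is the coherence of its whole column space, and $L$ bounds its row norms. In their notation $L=C\|A\|_F/\sqrt m$.

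The first choice of $\eta$ is fragile. An arbitrarily small perturbation makes $r=m$, and the advantage over randomized response disappears. The second choice is a factor $\sqrt k$ above their lower bound. They left open whether $r$ must appear, and how coherence interacts with the other parameters.

### 1.1 Our results

Throughout, $m\le n$ and $\tau=\Theta(\epsilon^{-1}\sqrt{\log(1/\delta)})$. The *leverage* $\ell(M)$ of a matrix $M$ is the largest diagonal entry of the projector onto its column space. Thus $\ell(A)=r\mu_0/m$. We define $\mu_k$ by $\ell(A_k)=k\mu_k/m$.

Our main theorem holds in the privacy model of [HR12] and assumes nothing about $A$.

**Theorem 1.1** (Informal version of Theorem 5.2 and Corollary 5.3). *A polynomial time $(\epsilon,\delta)$-differentially private algorithm outputs a matrix $B$ of rank at most $k$ with*

$$\mathbb E\|A-B\|_F\le\min_{\operatorname{rank}M\le k}\Big\{\|A-M\|_F+\tau\sqrt{2kn\,\ell(M)}\Big\}+30\tau\sqrt{km}.$$

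*In particular, with probability $9/10$,*

$$\|A-B\|_F\le\|A-A_k\|_F+O\Big(\tau\sqrt{km}+\min\Big\{\tau k\sqrt{\frac{\mu_kn}{m}},\ \sqrt{\tau kL}\,n^{1/4}\Big\}\Big).$$

Compared with (1), the leading constant is $1$ and the output rank is $k$. The product $r\mu_0$ becomes $\mu_k$, which is always at least $k$ times smaller and can be $m$ times smaller. The row norm term improves by $\sqrt k$. The first inequality also applies when $A_k$ is coherent, since it is enough that some incoherent matrix approximates $A$ well. The algorithm is not given any coherence parameter.

The hypothesis behind the first form of (1), that $r\mu_0/m$ is small, implies considerably more.

**Theorem 1.2** (Informal version of Theorem 6.2). *If $r\mu_0/m\le c\,\epsilon/\log(1/\delta)$ for a small constant $c$, then error $\|A-A_k\|_F+O(\tau\sqrt{km})$ is achievable privately with rank $k$. This bound does not depend on $n$.*

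Much of the later literature protects single entries and assumes incoherence on both sides. In that model we can remove the term $\sqrt{km}$.

**Theorem 1.3** (Informal version of Theorem 7.3). *Let $A$ be $n\times n$, and suppose its top $k$ left and right singular spaces have coherence at most $\mu$. An algorithm that is private for single entries outputs $B$ of rank at most $k$ such that, with probability $9/10$,*

$$\|A-B\|_2\le\sigma_{k+1}+\Delta,\qquad \|A-B\|_F\le\sqrt2\,\|A-A_{\lfloor k/2\rfloor}\|_F+\sqrt{2k}\,\Delta,$$

*where $\Delta=O\big(\tau\sqrt{k\mu}+\epsilon^{-1}\log n\log(1/\delta)\big)$. No spectral gap is needed.*

**Fingerprinting attacks and tightness.** The lower bounds in [HR12] use maximally coherent matrices. Theorem 1.2 shows that their dependence on $n$ does not extend to incoherent matrices of rank exactly $k$. We use instances with a small random tail, and these give a bound at every level of coherence.

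**Theorem 1.4** (Informal version of Theorem A.4). *Let $\delta\le(\epsilon/n)^2$ and $2\le\mu\le m/k$. Every $(\epsilon,\delta)$-differentially private algorithm has, on some matrix with $\mu_k\le\mu$, expected error at least*

$$\|A-A_k\|_F+\Omega\Big(\epsilon^{-1}\sqrt{\min\{k,\log(1/\delta)\}}\,\big(\sqrt{km}+k\sqrt{\mu n/m}\big)\Big).$$

So Theorem 1.1 is optimal up to an absolute constant when $k\ge\log(1/\delta)$, and up to a factor $O(\sqrt{\log(1/\delta)/k})$ otherwise. Theorem A.4 also matches the term $\sqrt{\tau kL}\,n^{1/4}$.

We do not claim that Theorem 1.3 is tight. Our algorithms are slower than the $O(kmn)$ algorithm of [HR12], and Theorem 1.2 relies on exact arithmetic.

### 1.2 Techniques and proof overview

We keep the plan that [HR12] adapted from [HMT11]: find a subspace, then project onto it. Both steps are implemented differently.

**Step 1: One release that evaluates every subspace.** The error of a projection depends only on the $m\times m$ matrix $AA^\top$. This matrix has unbounded sensitivity, but its square root has sensitivity $\sqrt2$, by an inequality of Araki and Yamagami [AY81]. We show that a noisy square root lets us compare all rank $k$ projections, and all their mixtures, up to additive error $O(\tau\sqrt{km})$.

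**Step 2: Choosing an incoherent subspace.** We can now search for an incoherent projection at no further privacy cost. A semidefinite program finds an incoherent mixture $W$ of projections. Its individual eigenvectors may be coherent, so we measure $A$ along each one with precision proportional to its eigenvalue. A rounding lemma selects $k$ of them. Directions with small eigenvalues receive more noise, but the mixture already leaves most of their mass in its residual, and the residual absorbs the extra variance.

### 1.3 Related work

#### 1.3.1 Private low rank approximation

Without incoherence, Upadhyay [Upa18] obtains a factor arbitrarily close to $1$ in Frobenius norm, with additive error that still grows like $\sqrt{kn}$. Dwork et al. [DTTZ14] give worst case optimal bounds for PCA. Fan et al. [FLPXZ26] locate a subspace from a noisy square of a symmetric matrix with bounded columns. For graphs of degree $d$ their spectral error is $\tilde O((nd)^{1/4}/\sqrt\epsilon)$, which has the same shape as our row norm term. Releasing the square root avoids any norm bound.

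#### 1.3.2 Privacy under low coherence

For single entries, Hardt and Roth [HR13] obtain spectral error $\sigma_{k+1}+\tilde O(\tau k^2\sqrt{r\bar\mu+k})$ under a decay assumption, where $\bar\mu$ bounds the coherence of all singular vectors. They ask whether $r$ can be removed, and Theorem 1.3 removes it. The bounds of Hardt and Price [HP14] depend on a spectral gap.

The closest work to Theorem 1.3 is by d'Orsi and Novikov [dN26]. Using only top $k$ coherence, they recover the top singular space to within $O\big(\tau\sqrt{k\mu+\log(1/\delta)}/(\sigma_k-\sigma_{k+1})\big)$. We borrow their idea of calibrating noise to a private estimate of coherence. For square matrices and single entries, Theorem 7.3 implies their bound with an extra $\log n$ on its second term, and it remains informative when the gap is zero. Their notion of adjacency is more general than single entries.

For rows of norm at most one, [NEN26] and [LNEN26] give coherence-dependent bounds for PCA. These also require a gap.

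#### 1.3.3 Borrowed tools

Exact private recovery of a subspace, with no dependence on the ambient dimension, is due to Singhal and Steinke [SS21]; see also [KMMST24]. Theorem 1.2 is an application of that phenomenon. Its proof uses the nested low-leverage subsets of Brown, Hopkins and Smith [BHS23] and propose-test-release [DL09].

The diagonal constraint in our program is the sensitivity constraint of the matrix mechanism [LHRMM10]. Section 7 follows the smooth sensitivity approach [NRS07]. The lower bounds use fingerprinting [BUV14, BSU17], amplified by group privacy as in [SU16].

## 2 Preliminaries

Two matrices are *neighbors* if they differ in one row, by a vector of Euclidean norm at most $1$. An algorithm $\mathcal M$ is *$(\epsilon,\delta)$-differentially private* if

$$\Pr\{\mathcal M(A)\in O\}\le e^\epsilon\Pr\{\mathcal M(A')\in O\}+\delta$$

for all neighbors $A,A'$ and all events $O$. We take $\epsilon\in(0,1]$ and $\delta\in(0,1/2]$, and we fix

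$$\tau=4\epsilon^{-1}\sqrt{2\ln(6/\delta)}.$$

**Fact 2.1** (see [DR14]).

1. Post-processing preserves privacy, and privacy parameters add under adaptive composition.
2. Adding independent $N(0,c^2\tau^2)$ noise to each coordinate makes two vectors at distance at most $c$ satisfy the privacy inequality with parameters $(\epsilon/4,\delta/4)$.
3. Adding $\mathrm{Lap}(c/\epsilon)$ to a number of sensitivity $c$ is $(\epsilon,0)$-private.
4. Inputs joined by $t$ neighbor steps satisfy the privacy inequality with parameters $(t\epsilon,te^{t\epsilon}\delta)$.

**Matrices.** We write $A=\sum_{j\le m}\sigma_ju_jv_j^\top$ for a singular value decomposition and $A_k$ for its first $k$ terms. We put $\mathrm{OPT}=\|A-A_k\|_F$ and $\langle X,Y\rangle=\operatorname{tr}X^\top Y$. If $M$ has rows $a_i$, the $i$th diagonal entry of its column projector is the least $c\ge0$ such that $\langle a_i,x\rangle^2\le c\|Mx\|^2$ for all $x$. A nonzero $M$ with $m$ rows has $1/m\le\ell(M)\le1$. Running times count real arithmetic operations.

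**Fact 2.2** (see [DS01]). A standard Gaussian $a\times b$ matrix $G$ has $\mathbb E\|G\|_2\le\sqrt a+\sqrt b$.

**Mixtures of projections.** For $\alpha>0$ define the sets of symmetric $m\times m$ matrices

$$\mathcal F=\{W:0\preceq W\preceq I,\ \operatorname{tr}W\le k\},\qquad \mathcal F_\alpha=\{W\in\mathcal F:W_{ii}\le\alpha\text{ for all }i\}.$$

The set $\mathcal F$ is the usual convex relaxation of the projectors of rank at most $k$. The *residual* of $W\in\mathcal F$ is

$$\rho(W)=\langle I-W,AA^\top\rangle^{1/2}.$$

For a projector $P$ this equals $\|A-PA\|_F$. By Ky Fan's maximum principle, $\rho(W)\ge\mathrm{OPT}$ for every $W\in\mathcal F$.

## 3 Private sub-routines: Square root and weighted projection

### 3.1 Releasing the square root

> **Input:** Matrix $A$.
> 1. Compute $H=(AA^\top)^{1/2}$.
> 2. Draw $E\sim N(0,2\tau^2)^{m\times m}$.
>
> **Output:** $\Gamma=(H+E)(H+E)^\top$.

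*Figure 1: The square root release.*

**Lemma 3.1.** *The algorithm in Figure 1 is $(\epsilon/4,\delta/4)$-differentially private.*

*Proof.* By Fact 2.1 it suffices to show $\|H-H'\|_F\le\sqrt2\|A-A'\|_F$. This is the inequality of [AY81], and we recall its proof. For symmetric $S,S'$ with orthonormal eigenpairs $(z_a,x_a)$ and $(z'_b,x'_b)$,

$$\big\||S|-|S'|\big\|_F^2=\sum_{a,b}(|z_a|-|z_b'|)^2\langle x_a,x_b'\rangle^2\le\sum_{a,b}(z_a-z_b')^2\langle x_a,x_b'\rangle^2=\|S-S'\|_F^2.$$

Apply this to $S=\begin{pmatrix}0&A\\A^\top&0\end{pmatrix}$ and the corresponding $S'$. The upper left block of $|S|$ is $H$. ∎

The noise has Frobenius norm of order $\tau m$. The next lemma shows that only $\sqrt k\|E\|_2$ matters when we compare two candidates, even if each carries a penalty.

**Lemma 3.2** (Comparison). *Let $b=\sqrt k\|E\|_2$. Suppose $W,W'\in\mathcal F$ and $v,v'\ge0$ satisfy $\langle W,\Gamma\rangle-v\ge\langle W',\Gamma\rangle-v'$. Then*

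$$\sqrt{\rho(W)^2+v}\le\sqrt{\rho(W')^2+v'}+5b.$$

*Proof.* For any $X\in\mathcal F$, expanding $\Gamma$ gives

$$\rho(X)^2+\langle X,\Gamma\rangle=\|H\|_F^2+2\langle XH,E\rangle+\langle X,EE^\top\rangle.$$

The last term lies in $[0,b^2]$. Let $\Pi$ project onto $u_1,\dots,u_k$, and write

$$XH=H\Pi-(I-X)H\Pi+XH(I-\Pi).$$

Since $(I-X)^2\preceq I-X$ and $\|X\|_F^2\le k$,

$$|\langle(I-X)H\Pi,E\rangle|\le\|(I-X)H\|_F\,\|E\Pi\|_F\le\rho(X)\,b,$$

$$|\langle XH(I-\Pi),E\rangle|\le\|H(I-\Pi)\|_F\,\|XE\|_F\le\mathrm{OPT}\cdot b\le\rho(X)\,b.$$

The number $c_0=\|H\|_F^2+2\langle H\Pi,E\rangle$ does not depend on $X$, and we have shown

$$-4b\rho(X)\le\rho(X)^2+\langle X,\Gamma\rangle-c_0\le4b\rho(X)+b^2.$$

Let $x=\sqrt{\rho(W)^2+v}$ and $y=\sqrt{\rho(W')^2+v'}$. Use the upper bound for $W$, then the hypothesis, then the lower bound for $W'$. This gives $x^2\le y^2+4b(x+y)+b^2$. Hence $(x-2b)^2\le(y+2b)^2+b^2\le(y+3b)^2$. ∎

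### 3.2 Weighted projections

> **Input:** Matrix $A$; a level $\alpha$; a matrix $W\in\mathcal F_\alpha$ with eigendecomposition $\sum_jw_jq_jq_j^\top$; a set $J$ of at most $k$ indices with $w_j>0$.
> 1. Draw independent $g_j\sim N(0,1)^n$ for $j\in J$.
>
> **Output:** $B=\sum_{j\in J}q_j\big(q_j^\top A+\tau\sqrt{\alpha/w_j}\;g_j^\top\big)$.

*Figure 2: The weighted projection.*

Put $P_J=\sum_{j\in J}q_jq_j^\top$ and $v_J=\tau^2n\alpha\sum_{j\in J}1/w_j$.

**Lemma 3.3.** *For fixed $\alpha,W,J$, the algorithm in Figure 2 is $(\epsilon/4,\delta/4)$-differentially private, and $\mathbb E\|A-B\|_F^2=\rho(P_J)^2+v_J$.*

*Proof.* The output is a function of the vectors $\sqrt{w_j/\alpha}\,q_j^\top A+\tau g_j^\top$. A change of norm at most $1$ in row $i$ moves their means by total squared distance at most

$$\sum_{j\in J}\frac{w_j\,q_j(i)^2}{\alpha}\le\frac{W_{ii}}\alpha\le1.$$

Privacy follows from Fact 2.1. For the error, $B$ is $P_JA$ plus centered noise of expected squared norm $v_J$. ∎

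## 4 Incoherent mixtures and their rounding

We need a set $J$ for which the error in Lemma 3.3 is close to $\rho(W)$. Including each $j$ with probability $w_j$ gives the right residual, but the variance then grows with the rank of $W$. We therefore first discard the directions that would receive more noise than signal.

**Lemma 4.1** (Rounding). *For every $W\in\mathcal F_\alpha$ there is a set $J$ of at most $k$ indices with $w_j>0$ such that*

$$\sqrt{\rho(P_J)^2+v_J}\le\rho(W)+\tau\sqrt{kn\alpha}.$$

*Proof.* Let $\nu^2=\tau^2n\alpha$ and $h_j=\|q_j^\top A\|^2$ for $j\le m$. Then

$$\rho(W)^2=\sum_j(1-w_j)h_j,\qquad\rho(P_J)^2+v_J=\sum_{j\notin J}h_j+\sum_{j\in J}\frac{\nu^2}{w_j}.$$

Set $x_j=w_j$ if $w_jh_j>\nu^2$, and $x_j=0$ otherwise. The polytope $\{x\in[0,1]^m:\sum_jx_j\le k\}$ has integral vertices. So there is a random set $J$ of size at most $k$ with $\Pr\{j\in J\}=x_j$. For this set,

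$$\mathbb E\big[\rho(P_J)^2+v_J\big]=\rho(W)^2+\sum_j\min\{w_jh_j,\nu^2\}.$$

Each minimum is at most $\nu^2$, and also at most the geometric mean $\nu\sqrt{w_jh_j}$. Averaging these two bounds with weights $w_j$ and $1-w_j$ gives

$$\min\{w_jh_j,\nu^2\}\le w_j\nu^2+\nu\sqrt{w_j}\sqrt{(1-w_j)h_j}.$$

By Cauchy–Schwarz, the sum over $j$ is at most $k\nu^2+\nu\sqrt k\,\rho(W)$. The expectation is therefore at most $(\rho(W)+\nu\sqrt k)^2$, and some $J$ in the support does at least this well. ∎

The set in this proof depends on $A$. The algorithm does not compute it, because Lemma 3.2 lets it find a comparable set from $\Gamma$.

## 5 Optimal private low rank approximations

> **Input:** Matrix $A$, target rank $k\le m$, privacy parameters $\epsilon,\delta$.
> 1. **Release.** Obtain $\Gamma$ from Figure 1.
> 2. **Relax.** For each $\alpha\in\{1,\frac12,\frac14,\dots\}$ with $\alpha\ge1/m$, find $W_\alpha\in\mathcal F_\alpha$ that maximizes $\langle W,\Gamma\rangle$ up to additive error $\tau^2$. Diagonalize it.
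> 3. **Round.** Among all these $\alpha$, and all sets $J$ of at most $k$ eigenvectors of $W_\alpha$ with positive eigenvalues, choose the pair that maximizes $\langle P_J,\Gamma\rangle-v_J$.
> 4. **Project.** Run Figure 2 with the chosen $\alpha,W_\alpha,J$.
>
> **Output:** The resulting matrix $B$, of rank at most $k$.

*Figure 3: The relax and project algorithm.*

The objective in step 3 equals $\sum_{j\in J}(q_j^\top\Gamma q_j-\tau^2n\alpha/w_j)$. For each $\alpha$ it is maximized by taking the largest positive terms, up to $k$ of them. The total cost is $O(m^2n)$ operations plus $O(\log m)$ semidefinite programs and eigendecompositions of order $m$.

**Lemma 5.1.** *The algorithm in Figure 3 is $(\epsilon,\delta)$-differentially private.*

*Proof.* Steps 2 and 3 use only $\Gamma$. Compose Lemmas 3.1 and 3.3. ∎

**Theorem 5.2** (Approximation for arbitrary matrices). *For every $A$ and every $M$ of rank at most $k$, the output of Figure 3 satisfies*

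$$\mathbb E\|A-B\|_F\le\|A-M\|_F+\tau\sqrt{2kn\,\ell(M)}+30\tau\sqrt{km}.$$

*Proof.* Condition on $E$, and let $\hat J$ be the set chosen in step 3. Suppose first that $M\ne0$. Take the level $\alpha$ with $\ell(M)\le\alpha<2\ell(M)$. The column projector $P$ of $M$ lies in $\mathcal F_\alpha$, and $\rho(P)\le\|A-M\|_F$. Lemma 3.2 with $v=0$ and $v'=\tau^2$ gives

$$\rho(W_\alpha)\le\|A-M\|_F+\tau+5b.$$

Let $J$ be the set that Lemma 4.1 provides for $W_\alpha$. It is a candidate in step 3, so a second use of Lemma 3.2 gives

$$\sqrt{\rho(P_{\hat J})^2+v_{\hat J}}\le\sqrt{\rho(P_J)^2+v_J}+5b\le\|A-M\|_F+\tau\sqrt{2kn\,\ell(M)}+\tau+10b.$$

If $M=0$, the same bound follows by taking $J=\emptyset$.

By Lemma 3.3 and Jensen's inequality, the left side bounds the conditional expectation of $\|A-B\|_F$. Finally, Fact 2.2 gives $\mathbb Eb\le2\sqrt2\,\tau\sqrt{km}$, and $20\sqrt2+1<30$. ∎

**Corollary 5.3** (Approximation for incoherent matrices). *Let $L$ be the largest row norm of $A$. Then*

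$$\mathbb E\|A-B\|_F-\mathrm{OPT}\le30\tau\sqrt{km}+\min\Big\{\tau k\sqrt{2\mu_kn/m},\ 3\sqrt{\tau kL}\,n^{1/4}\Big\}.$$

*With probability $9/10$, the excess $\|A-B\|_F-\mathrm{OPT}$ is at most ten times this bound.*

*Proof.* The first term in the minimum comes from $M=A_k$.

For the second, assume $L>0$ and put $\theta=\sqrt{\tau L}\,(2n)^{1/4}$. Let $M$ keep the terms of $A_k$ with $\sigma_j\ge\theta$, so that $\|A-M\|_F\le\mathrm{OPT}+\theta\sqrt k$. Row $i$ of $A$ has squared norm $\sum_j\sigma_j^2u_j(i)^2\le L^2$, so $\ell(M)\le L^2/\theta^2$. The two losses add up to

$$\theta\sqrt k+\tau\sqrt{2kn}\,L/\theta=2\theta\sqrt k\le3\sqrt{\tau kL}\,n^{1/4}.$$

The excess is nonnegative because $B$ has rank at most $k$, so Markov's inequality gives the last claim. ∎

## 6 Matrices whose whole column space is incoherent

If $\ell(A)$ is small, deleting a few rows does not change the row space of $A$. We use this to release the row space exactly.

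Let $a_1,\dots,a_m$ be the rows of $A$. For an integer $j\ge1$, call $I\subseteq[m]$ *$j$-spread* if

$$j\langle a_i,x\rangle^2\le\sum_{l\in I}\langle a_l,x\rangle^2\qquad\text{for all }i\in I\text{ and }x\in\mathbb R^n.$$

A union of $j$-spread sets is $j$-spread, so there is a largest one. To compute it, start from $[m]$ and repeatedly delete a row whose leverage in the current submatrix exceeds $1/j$. Such a row belongs to no $j$-spread subset of the current set.

Let $V_j(A)$ be the span of the rows in the largest $j$-spread set. Then $V_1(A)\supseteq V_2(A)\supseteq\cdots$.

> **Input:** Matrix $A$, target rank $k$. Put $K=\lceil4\epsilon^{-1}\ln(10/\delta)\rceil$.
> 1. Let $h(A)$ be the largest $h\in\{0,\dots,K\}$ with $V_{K+1-h}(A)=V_{K+1+h}(A)$.
> 2. If $h(A)+\mathrm{Lap}(2/\epsilon)>K/2$, let $Q$ project onto $V_{K+1}(A)$. Otherwise let $Q=0$.
> 3. Draw $G\sim N(0,1)^{m\times n}$.
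>
> **Output:** A best rank $k$ approximation $B$ of $(A+\tau G)Q$.

*Figure 4: Approximation through the exact row space.*

**Lemma 6.1.** *The algorithm in Figure 4 is $(\epsilon,\delta)$-differentially private.*

*Proof.* Let $A,A'$ differ in row $i_0$, and let $I$ be $(j+1)$-spread for $A$. For every $x$, removing $i_0$ from $I$ leaves at least a fraction $j/(j+1)$ of $\sum_{l\in I}\langle a_l,x\rangle^2$. So $I\setminus\{i_0\}$ is $j$-spread for $A'$ and spans the same space as $I$. Hence $V_{j+1}(A)\subseteq V_j(A')$, and the same holds with $A$ and $A'$ exchanged.

If $h=h(A)\ge1$, it follows that

$$V_{K+1+h}(A)\subseteq V_{K+h}(A')\subseteq V_{K+1}(A')\subseteq V_{K+2-h}(A')\subseteq V_{K+1-h}(A).$$

The two ends are equal. Therefore $h(A')\ge h-1$ and $V_{K+1}(A')=V_{K+1}(A)$.

Thus $h$ has sensitivity $1$, and the two candidate subspaces agree unless $h(A)=h(A')=0$. In that case the test passes with probability at most $\frac12e^{-K\epsilon/4}\le\delta/20$. So $Q$ is $(\epsilon/2,\delta/20)$-private. Compose it with the release of $A+\tau G$. ∎

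**Theorem 6.2.** *If $\ell(A)\le1/(2K+1)$, then with probability $9/10$ the output of Figure 4 satisfies $\|A-B\|_F\le\mathrm{OPT}+O(\tau\sqrt{km})$.*

*Proof.* The set $[m]$ is $(2K+1)$-spread, so $h(A)=K$. Except with probability $\delta/20$, the matrix $Q$ projects onto the row space of $A$. Then $(A+\tau G)Q=A+N$ with $N=\tau GQ$. The row space has dimension at most $m$, so Fact 2.2 and Markov's inequality give $\|N\|_2\le40\tau\sqrt m$ with probability $19/20$.

Expand $\|A+N-B\|_F^2\le\|A+N-A_k\|_F^2$. Since $B-A_k$ has rank at most $2k$,

$$\|A-B\|_F^2-\mathrm{OPT}^2\le2\langle N,B-A_k\rangle\le2\sqrt{2k}\,\|N\|_2\,\big(\|A-B\|_F+\mathrm{OPT}\big).$$

Hence $\|A-B\|_F\le\mathrm{OPT}+2\sqrt{2k}\,\|N\|_2$. ∎

## 7 Protecting single entries without a spectral gap

In this section only, neighbors differ in one entry, by at most $1$. Without a gap, both $A_k$ and its coherence can jump between neighbors, so we replace them by smooth versions.

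Put $\gamma=16\epsilon^{-1}\ln(2/\delta)$. For a threshold $\theta$, let

$$f(z)=\gamma\ln\big(1+e^{(z-\theta)/\gamma}\big),\qquad\phi(z)=f'(z)=\frac1{1+e^{-(z-\theta)/\gamma}}.$$

The matrix $S=\begin{pmatrix}0&A\\A^\top&0\end{pmatrix}$ has eigenvectors $(u_j,\pm v_j)/\sqrt2$ with eigenvalues $\pm\sigma_j$. Its remaining eigenvectors have the form $(0,v)$ and eigenvalue $0$. Define

$$\lambda(A)=\max_i\phi(S)_{ii},\qquad F(A)=\sum_j\big(f(\sigma_j)-f(-\sigma_j)\big)u_jv_j^\top.$$

Then $F(A)$ is twice the upper right block of $f(S)$. The next lemma shows that $\lambda$ controls both the sensitivity of $F$ and its own sensitivity.

**Lemma 7.1.** *For every $\theta$ and all neighbors $A,A'$,*

$$|\ln\lambda(A)-\ln\lambda(A')|\le4/\gamma,\qquad\|F(A)-F(A')\|_F\le4\sqrt{e\,\lambda(A)}.$$

*Proof.* Move from $A$ to $A'$ along a segment in unit time. Then $S$ has velocity $c\,(e_pe_q^\top+e_qe_p^\top)$ for some $p,q$ and some $|c|\le1$. At a point of the segment, let $(z_a,x_a)$ be orthonormal eigenpairs of $S$, and put $\phi_a=\phi(z_a)$.

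By the Daleckii–Krein formula [Bha97, Theorem V.3.3], for smooth $g$ the matrix $g(S)$ has derivative $c\,(D_g+D_g^\top)$, where

$$D_g=\sum_{a,b}g[z_a,z_b]\,x_a(p)\,x_b(q)\,x_ax_b^\top$$

and $g[\cdot,\cdot]$ is the divided difference. The function $\phi$ is increasing, with $0<\phi<1$ and $\phi'\le\phi/\gamma$. The mean value theorem therefore gives

$$0\le\phi[z_a,z_b]\le(\phi_a+\phi_b)/\gamma,\qquad f[z_a,z_b]^2\le\phi_a+\phi_b.$$

By Cauchy–Schwarz, $\sum_a\phi_a|x_a(i)x_a(p)|\le\lambda$ and $\sum_a|x_a(i)x_a(p)|\le1$, and the same holds for $q$. Hence

$$|(D_\phi)_{ii}|\le\frac1\gamma\sum_{a,b}(\phi_a+\phi_b)\,|x_a(i)x_a(p)|\,|x_b(i)x_b(q)|\le\frac{2\lambda}\gamma.$$

So $\lambda$ is Lipschitz along the segment, and its derivative has absolute value at most $4\lambda/\gamma$ almost everywhere. This proves the first claim. Since $\gamma\ge4$, it also shows that $\lambda\le e\,\lambda(A)$ on the whole segment.

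Next,

$$\|D_f\|_F^2\le\sum_{a,b}(\phi_a+\phi_b)\,x_a(p)^2x_b(q)^2\le2\lambda.$$

Integrating gives $\|f(S)-f(S')\|_F\le2\sqrt{2e\,\lambda(A)}$. Finally, by symmetry of $f(S)$, we have $\|F(A)-F(A')\|_F\le\sqrt2\,\|f(S)-f(S')\|_F$. ∎

> **Input:** Matrix $A$, target rank $k<m$.
> 1. Set $\theta=\sigma_{k+1}+\gamma(1+\ln n)+\zeta_1$, with $\zeta_1\sim\mathrm{Lap}(4/\epsilon)$.
> 2. Set $\hat\lambda=\lambda(A)\,e^{2+\zeta_2}$, with $\zeta_2\sim\mathrm{Lap}(1/\ln(2/\delta))$.
> 3. Set $\tilde F=F(A)+4\tau\sqrt{\hat\lambda}\,G$, with $G\sim N(0,1)^{m\times n}$.
>
> **Output:** A best rank $k$ approximation $B$ of $\tilde F$.

*Figure 5: Smooth thresholding.*

**Lemma 7.2.** *The algorithm in Figure 5 is $(\epsilon,\delta)$-differentially private for single entries.*

*Proof.* The pair $(\theta,\hat\lambda)$ is $(\epsilon/2,0)$-private, because $\sigma_{k+1}$ has sensitivity $1$ and $\ln\lambda$ has sensitivity $4/\gamma$.

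Fix neighbors $A,A'$. Call a pair $(\theta,\hat\lambda)$ *good* if $\hat\lambda\ge e\,\lambda(A)$ at threshold $\theta$. On input $A$, the pair fails to be good with probability $\Pr\{\zeta_2<-1\}=\delta/4$. For every good pair, Lemma 7.1 shows that step 3 satisfies the privacy inequality for $A,A'$ with parameters $(\epsilon/4,\delta/4)$. Integrating over the pair gives parameters $(3\epsilon/4,\delta/2)$. ∎

**Theorem 7.3.** *Let $\ell=\max\{\ell(A_k),\ell(A_k^\top)\}$. There is $\Delta=O\big(\tau\sqrt{n\ell}+\epsilon^{-1}\log n\log(1/\delta)\big)$ such that, with probability $9/10$, the output of Figure 5 satisfies all of the following.*

1. $\|A-B\|_2\le\sigma_{k+1}+\Delta$.
2. $\|A-B\|_F\le\sqrt{k/(k-j)}\,\|A-A_j\|_F+\sqrt{2k}\,\Delta$ *for every $0\le j<k$.*
3. $(\sigma_k-\sigma_{k+1})\,\|(I-P_B)[u_1\cdots u_k]\|_2\le\Delta$, *where $P_B$ projects onto the column space of $B$.*

*Proof.* With probability at least $1-\frac1{256}-\frac1{128}-\frac1{20}$, we have $|\zeta_1|\le\gamma$, $\zeta_2\le3$ and $\|G\|_2\le40\sqrt n$. Assume these bounds. Then

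$$\gamma\ln n\le\theta-\sigma_{k+1}\le\gamma(2+\ln n).$$

Every eigenvalue $z\le\sigma_{k+1}$ of $S$ has $\phi(z)\le1/n$. So $\lambda(A)\le\ell/2+1/n$, and the noise in step 3 has spectral norm $O(\tau\sqrt{n\ell+1})$.

Let $A^\flat=\sum_{a\le k}(\sigma_a-\sigma_{k+1})u_av_a^\top$. Since $0\le f(z)-(z-\theta)_+\le\gamma\ln2$, we have $\|F(A)-A^\flat\|_2\le\gamma(3+\ln n)$. The matrix $A^\flat$ has rank at most $k$, so

$$\|B-A^\flat\|_2\le2\|\tilde F-A^\flat\|_2\le\Delta.$$

Item 1 follows because $\|A-A^\flat\|_2=\sigma_{k+1}$. For item 2, we have $\|B-A^\flat\|_F\le\sqrt{2k}\,\Delta$ and

$$\|A-A^\flat\|_F^2=k\sigma_{k+1}^2+\sum_{a>k}\sigma_a^2\le\frac k{k-j}\sum_{a>j}\sigma_a^2.$$

Item 3 follows from $\|(I-P_B)A^\flat\|_2=\|(I-P_B)(A^\flat-B)\|_2\le\Delta$. ∎

## Appendix A. Lower bounds

We return to neighbors that differ in a row. Throughout this appendix,

$$n\ge50,\qquad k\le m/2,\qquad\epsilon\le1/16,\qquad\delta\le(\epsilon/n)^2.$$

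Let $B=\mathcal M(A)$ be any $(\epsilon,\delta)$-differentially private algorithm. Its output may have any rank.

For an integer $1\le\Lambda\le\frac14\ln(1/\delta)$, put $t=\lfloor\Lambda/(16\epsilon)\rfloor\ge\Lambda/(32\epsilon)$. Then $te^{t\epsilon}\delta\le\epsilon^{-1}e^{2\Lambda}\delta\le1/n$. So if $A,A'$ differ in one row by norm at most $t$, Fact 2.1 gives

$$\Pr\{\mathcal M(A)\in O\}\le e^{\Lambda/16}\Pr\{\mathcal M(A')\in O\}+1/n.\tag{2}$$

For an integer $1\le s\le m/k$, let the columns of $U_s\in\{0,1\}^{m\times k}$ be the indicators of $k$ disjoint groups of $s$ rows. Then $\ell(U_s)=1/s$. Both hard distributions below add a random matrix to $[TU_s\mid0]$. The random matrix takes finitely many values and does not depend on $T\ge0$.

**Lemma A.1.** *Let $\Lambda\le k$. For every $T$ there is such a distribution, on matrices of rank at most $k$, with $\mathbb E\|A-B\|_F=\Omega(\sqrt{\Lambda km}/\epsilon)$.*

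*Proof.* Let $k'=\Lambda\lfloor k/\Lambda\rfloor\ge k/2$. Add independent uniform signs, scaled by $t/(2\sqrt\Lambda)$, to the entries in the first $k'$ columns. Guess each sign from the corresponding entry of $B-[TU_s\mid0]$.

Divide the signs in each row into blocks of length $\Lambda$. Resampling a block moves its row by at most $t$ and makes the guesses independent of the original block. By Hoeffding's inequality and (2), the probability of at most $\Lambda/4$ mistakes in a block is at most $e^{\Lambda/16}e^{-\Lambda/8}+1/n\le0.96$.

The overall fraction $\omega$ of mistakes therefore has $\mathbb E\omega\ge0.01$. To finish, note that $\|A-B\|_F\ge\frac t{2\sqrt\Lambda}\sqrt{\omega mk'}$ and $\sqrt\omega\ge\omega$. ∎

The second distribution uses the fingerprinting lemma, whose short proof we include.

**Lemma A.2** (cf. [BSU17]). *Let $p$ be uniform in $[-1,1]$. Given $p$, let $y_1,\dots,y_N$ be independent signs of mean $p$. Every function $\psi:\{\pm1\}^N\to[-1,1]$ satisfies*

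$$\mathbb E\Big[(\psi(y)-p)^2+(\psi(y)-p)\sum_i(y_i-p)\Big]\ge\frac13.$$

*Proof.* Let $g(p)=\mathbb E[\psi(y)\mid p]$. Differentiating the likelihood shows that the second term has conditional mean $(1-p^2)g'(p)$. Integrating by parts, its mean is $2\,\mathbb E[pg(p)]$. The first term has mean at least $\frac13-2\,\mathbb E[pg(p)]$. ∎

**Lemma A.3.** *Let $d=n-k$, and let $R\ge800^2$ be an integer with $Rs\le\sqrt{d/\Lambda}$. There is a random $X\in\mathbb R^{m\times d}$, with finitely many values and row norms at most $tR/2$, such that for every $T$ the matrix $A=[TU_s\mid X]$ satisfies*

$$\mathbb E\big[\|A-B\|_F-\mathrm{OPT}\big]\ge tR\sqrt{ks}/800.$$

*Proof.* For each group $a\le k$, independently draw $p_a$ uniformly from $[-1,1]^d$. Then draw $N=Rs$ independent samples in $\{\pm1\}^d$, with independent coordinates and mean $p_a$. Each row of $X$ in the group is the sum of its own $R$ samples, scaled by $t/(2\sqrt d)$. The other rows of $X$ are zero. Replacing one sample moves one row by at most $t$.

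Let $\bar A=\mathbb E[A\mid p_1,\dots,p_k]$. It has rank at most $k$, so $\mathrm{OPT}\le\|A-\bar A\|_F$. Summing variances gives

$$\mathbb E\|A-\bar A\|_F\le t\sqrt{ksR}/2.\tag{3}$$

Define an estimate $\hat p_a$ as follows. Average the last $d$ coordinates of the rows of $B$ in group $a$, multiply by $2\sqrt d/(tR)$, and clip to $[-1,1]^d$. Then

$$\|B-\bar A\|_F\ge\frac{tR\sqrt s}{2\sqrt d}\,\Xi,\qquad\text{where }\ \Xi^2=\sum_a\|\hat p_a-p_a\|^2.\tag{4}$$

Fix a group, with samples $y_1,\dots,y_N$. Put $\xi=\hat p_a-p_a$ and $\beta^2=\mathbb E\|\xi\|^2$. Apply Lemma A.2 to each coordinate, conditioning on all other randomness, and sum. This gives

$$d/3\le\beta^2+\sum_i\mathbb E\big[\|\xi\|\,Z_i\big],\qquad Z_i=\big\langle\xi/\|\xi\|,\ y_i-p_a\big\rangle,$$

where $Z_i=0$ if $\xi=0$.

Suppose the algorithm were run with $y_i$ replaced by an independent copy. Then $\xi$ would be independent of $y_i$ given $p_a$, and Hoeffding's inequality would bound $\Pr\{Z_i^2>u\}$ by $2e^{-u/2}$. Applying (2) conditionally on the means, the samples and the copy, the actual run satisfies

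$$\Pr\{Z_i^2>u\}\le\min\{1,\ 2e^{\Lambda/16-u/2}\}+1/n.$$

Since $Z_i^2\le4d$, integration gives $\mathbb EZ_i^2\le\Lambda/8+2\ln2+2+4\le10\Lambda$. Cauchy–Schwarz and $N\le\sqrt{d/\Lambda}$ now give $d/3\le\beta^2+\beta\sqrt{10d}$. This forces $\beta^2\ge d/100$.

Thus $\mathbb E\,\Xi^2\ge kd/100$. As $\Xi\le2\sqrt{kd}$, we get $\mathbb E\,\Xi\ge\sqrt{kd}/200$. By (3) and (4), the expected excess is at least

$$\mathbb E\|B-\bar A\|_F-2\,\mathbb E\|A-\bar A\|_F\ge t\sqrt{ks}\,\big(R/400-\sqrt R\big)\ge tR\sqrt{ks}/800.\qquad∎$$

**Theorem A.4.** *There are absolute constants $c,c_1>0$ such that the following hold.*

1. *For every $2\le\mu\le m/k$, some $A$ with $\sigma_k>\sigma_{k+1}$ and $\mu_k\le\mu$ has*
$$\mathbb E\|A-B\|_F\ge\mathrm{OPT}+\frac c\epsilon\sqrt{\min\{k,\ln(1/\delta)\}}\,\Big(\sqrt{km}+k\sqrt{\mu n/m}\Big).$$
2. *If $c_1\max\{\epsilon^{-1}\ln(1/\delta),\ \tau k\sqrt n/m\}\le L\le\tau\sqrt n/c_1$, then some $A$ with row norms at most $L$ has*
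$$\mathbb E\|A-B\|_F\ge\mathrm{OPT}+c\sqrt{\tau kL}\,n^{1/4}.$$

*Proof.* For item 1, take $\Lambda=\min\{k,\lfloor\frac14\ln(1/\delta)\rfloor\}$ and $s=\lfloor m/(\mu k)\rfloor+1$. Then $m/(\mu k)<s\le2m/(\mu k)\le m/k$.

As $T\to\infty$, every matrix in either distribution has $A/T\to[U_s\mid0]$. The limit has rank $k$, so the top $k$ projector converges and $\ell(A_k)\to1/s<\mu k/m$. The supports are finite. Hence for large $T$ all these matrices have $\sigma_k>\sigma_{k+1}$ and $\mu_k\le\mu$.

It suffices to obtain each of the two terms separately. Lemma A.1 gives the first. For the second, let $R=\lfloor\sqrt{d/\Lambda}/s\rfloor$, and note that $d\ge n/2$ and $\sqrt{kn/s}=\Theta(k\sqrt{\mu n/m})$.

- If $R\ge800^2$, Lemma A.3 gives excess $\Omega(\epsilon^{-1}\sqrt{\Lambda kn/s})$, as required.
- Otherwise $n=O(\Lambda s^2)$. Then $kn/s=O(\Lambda ks)=O(km)$, so the first term dominates the second up to a constant.

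For item 2, take $T=0$, $\Lambda=\lfloor\frac14\ln(1/\delta)\rfloor$, $R=\lfloor2L/t\rfloor$ and $s=\lfloor\sqrt{d/\Lambda}/R\rfloor$. We have $t\sqrt{d/\Lambda}=\Theta(\tau\sqrt n)$. For large $c_1$, the conditions on $L$ give $R\ge800^2$, $1\le s\le m/k$ and $s=\Theta(\tau\sqrt n/L)$. The row norms are at most $tR/2\le L$. Lemma A.3 gives excess $\Omega(L\sqrt{ks})=\Omega(\sqrt{\tau kL}\,n^{1/4})$. ∎
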